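\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\Aa}{\mathscr A}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremP}{Theorem P}
\newtheorem*{theoremN}{Theorem N}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Gaussian Rate Function for Quasi-Periodic NLS]
{A Short Proof of Persistence and Breakdown of the Gaussian Rate Function
for Quasi-Periodic Cubic NLS}
\author{Claude}
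\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu and Li recently studied large waves for the weakly nonlinear cubic
Schr\"odinger equation on the line with Gaussian quasi-periodic data. They
showed that the Gaussian rate function survives up to a small multiple of the
critical time times a logarithm, and that it can fail at a large multiple. We
give a short, self-contained proof of both statements from one stability
lemma in the unweighted Wiener algebra. For persistence, small divisors enter
only through a scalar integral in the residual of an explicit function. For
breakdown, it suffices to prescribe a fixed finite number of Gaussian
variables. Both theorems are obtained under weaker hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Problem and Main Results}
\emph{For how long does a weak nonlinearity leave the exponential cost of a
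large quasi-periodic wave unchanged?} Xu and Li \cite{XL26b} proved a positive
and a negative theorem on this question. The purpose of this paper is to give
a simpler proof of both.

Fix $\alpha>1$, an integer $\nu\ge2$ and a rationally independent vector
$\omega\in\R^\nu$. For $n\in\Z^\nu$, put $\lambda_n=\langle n,\omega\rangle$
and $\langle n\rangle=1+|n|_1$. For small $\eps>0$, the Cauchy problem is
\begin{equation}\label{eq:nls}
 \iu\partial_tu+\partial_{xx}u+\eps^\alpha|u|^2u=0,
 \qquad u(0,x)=\sum_{n\in\Z^\nu}c(n)g_ne^{\iu\lambda_nx},\qquad x\in\R.
\end{equation}
The $g_n$ are independent, each with density $\pi^{-1}e^{-|\zeta|^2}$ on $\C$.
The deterministic amplitudes are not all zero and obey
\begin{equation}\label{eq:decay}
 |c(n)|\le A\prod_{r=1}^\nu(1+|n_r|)^{-\rho_r},
 \qquad \rho_1,\dots,\rho_\nu>1.
\end{equation}
We write $S=\sum_n|c(n)|^2$ and $\mu=\mu_\eps=\eps^{\alpha-1}$. For waves of
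height $\eps^{-1/2}$, the \emph{critical time} is $\mu^{-1}$. The
\emph{Diophantine condition} $\omega\in\mathrm{DC}(\gamma,\tau)$, with
$\gamma,\tau>0$, means that $|\lambda_n|\ge\gamma|n|_1^{-\tau}$ for all
$n\ne0$.

Let $u$ be the maximal solution with absolutely convergent Fourier series,
and let $T_{\max}$ be its lifespan; see Section~\ref{sec:setting}. For $z>0$,
set
\[
 \Aa_{\eps,z}(t)=\bigl\{t<T_{\max},\ \|u(t)\|_\infty>z\eps^{-1/2}\bigr\},
 \qquad
 \Aa^+_{\eps,z}(t)=\Aa_{\eps,z}(t)\cup\{T_{\max}\le t\}.
\]
All results below hold for both events, so it does not matter whether blow-up
is counted as an exceedance.

\begin{theoremP}[Persistence]
Let $\omega$ be Diophantine and let $z>0$. There is $b>0$ such that
\[
 \lim_{\eps\to0^+}\eps\log\Pp\bigl(\Aa_{\eps,z}(t)\bigr)=-\frac{z^2}{S}
 \qquad\text{uniformly for }0\le t\le b\mu_\eps^{-1}|\log\mu_\eps|.
\]
An explicit range of $b$ is given in Theorem~\ref{thm:P}.
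\end{theoremP}

\begin{theoremN}[Breakdown]
Let $c(n)=\prod_r(1+|n_r|)^{-\rho_r}$ with all $\rho_r\ge\nu+\frac12$, and let
$\alpha$ be close enough to $1$. There are $B>0$ and $\eps_j\to0^+$ such that,
with $t_j=B\mu_{\eps_j}^{-1}|\log\mu_{\eps_j}|$,
\[
 \liminf_{j\to\infty}\eps_j\log\Pp\bigl(\Aa_{\eps_j,2}(t_j)\bigr)
 \ge-1>-\frac4S.
\]
The ranges of $\alpha$ and $B$ are given in Theorem~\ref{thm:N}, and the
consequence for polynomial time scales is Corollary~\ref{cor:N}.
\end{theoremN}

These statements contain Theorems P and N of \cite{XL26b}.
Remarks~\ref{rem:P} and~\ref{rem:N} check this against the precise
formulations there.

\subsection{Background and Related Work}\label{subsec:background}

\noindent\emph{Large Deviations for Periodic NLS.}
Garrido, Grande, Kurianski and Staffilani \cite{GGKS23} proved the periodic
analogue of Theorem P at the critical time. We use their probabilistic
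scheme. One compares $u$ with the resonant flow, and bounds the supremum of
that flow from below by its value at one point and from above by the sum of
the moduli of its coefficients. Liang and Wang \cite{LW25} carried this out in
the Wiener algebra for summable amplitudes, and Fan and Ye \cite{FY25} reached
slower polynomial decay. Our Lemma~\ref{lem:tail} is the upper bound in
\cite[Proposition~2.1]{LW25}, where it is derived from the G\"artner--Ellis
theorem. We include an elementary proof.

\medskip\noindent\emph{Approximate Solutions in Wiener Algebras.}
Justifying an ansatz by a residual estimate and Gronwall's inequality is a
classical method; see \cite{KSM92}, and \cite{JMR94} for the use of Wiener
algebras. The closest deterministic antecedent of Section~\ref{sec:P} is the
work of Carles, Dumas and Sparber \cite{CDS10}. They justified the resonant
flow \eqref{eq:resonant} on the circle in this way up to the critical time,
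and discussed more general wave vectors in an appendix. Local well-posedness
in almost periodic Wiener algebras was proved by Oh \cite{Oh15}.

\medskip\noindent\emph{Quasi-Periodic Random Data.}
Xu and Li treated subcritical times in \cite{XL26a}, and critical and
logarithmic times in \cite{XL26b}. The latter contains the only earlier proofs
of Theorems P and N that we know. The counterexample in Section~\ref{sec:N} is
theirs: an Akhmediev breather \cite{AEK87} is placed on a small frequency
found by the pigeonhole principle, and nearby solutions are followed by
Gronwall's inequality. What we change is the analysis of the breather and of
the probability of starting near it.

\subsection{Main Contributions}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=\medskipamount]
\item \emph{Persistence without Weighted Estimates for the Solution.}
In \cite{XL26b}, the solution is constructed by a tree expansion at the
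critical time. The logarithmic time is reached through tame estimates, a local
theory in weighted spaces and a bootstrap in two norms. We replace all of this
by Lemma~\ref{lem:stability} and Proposition~\ref{prop:residual}. Mass
conservation and the gauge transform are not needed either. As a by-product,
the decay requirement drops from $\rho_r>\nu+2\tau$ to $\rho_r>1$.

\item \emph{Breakdown from Finitely Many Gaussian Variables.}
We do not compute the Fourier coefficients of the breather or its
Cameron--Martin norm, and we use no translation inequality for
infinite-dimensional Gaussian measures. A geometric series and a lower bound
for the Gaussian density on a disc take their place.
\end{enumerate}

\subsection{Main Difficulties and Proof Strategy}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=\medskipamount]
\item \emph{Small Divisors.}
The proofs in \cite{LW25,FY25,XL26b} integrate by parts in the nonresonant
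interactions of the true solution. With small divisors this loses weights,
which must then be propagated along the nonlinear flow. We evaluate the
nonresonant interactions on the resonant flow instead. Its coefficients have
constant moduli and linear phases, so the loss falls on the initial data alone.

\item \emph{The Probability of Starting near the Breather.}
Let $L$ be the focusing time in units of $\mu^{-1}$. Errors grow by a factor of
at most $e^{75L}$ before focusing, while the initial breather is a geometric
series with ratio $O(e^{-L})$. Terms of degree above $75$ can therefore be
discarded, however large $L$ is. Only $151$ Fourier modes remain.
\end{enumerate}

\subsection{Organization of the Paper and Proof Routes}
Section~\ref{sec:setting} proves the stability lemma and a Gaussian tail
bound. Section~\ref{sec:P} applies the stability lemma to the resonant flow,
which has the right initial data and nearly solves the equation.
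Section~\ref{sec:N} applies it to the breather, which solves the equation and
nearly has the right initial data. These two sections are independent, and no
proof relies on a result from the papers cited above.

\section{Functional Setting}\label{sec:setting}

\subsection{The Wiener Algebra and Stability}
Let $\W$ be the Banach space of functions $f=\sum_nf_ne^{\iu\lambda_nx}$ with
$\|f\|:=\sum_n|f_n|<\infty$. The coefficients are determined by $f$ because
the $\lambda_n$ are distinct. We have $\|f\|_\infty\le\|f\|=\|\bar f\|$ and
$\|fh\|\le\|f\|\|h\|$, and hence
\begin{equation}\label{eq:lipschitz}
 \bigl\||f|^2f-|h|^2h\bigr\|\le3R^2\|f-h\|
 \qquad\text{if }\|f\|,\|h\|\le R.
\end{equation}
The linear flow $e^{\iu t\partial_{xx}}$ multiplies $f_n$ by
$e^{-\iu t\lambda_n^2}$. It is a strongly continuous group of isometries
of $\W$.

The substitution $v=\sqrt\eps\,u$ turns \eqref{eq:nls} into
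\begin{equation}\label{eq:normalized}
 \iu\partial_tv+\partial_{xx}v+\mu|v|^2v=0,\qquad v(0)=f,
\end{equation}
with the random data
\begin{equation}\label{eq:data}
 f_n=\sqrt\eps\,c(n)g_n.
\end{equation}
Since $c\in\ell^1$, we have $\Ee\|f\|<\infty$, so $f\in\W$ almost surely.

For any $f\in\W$, a \emph{solution} of \eqref{eq:normalized} is a continuous
$\W$-valued fixed point of
\[
 (\Gamma_fv)(t)=e^{\iu t\partial_{xx}}f
 +\iu\mu\int_0^te^{\iu(t-s)\partial_{xx}}\bigl(|v|^2v\bigr)(s)\,ds.
\]
If $\|f\|\le R$, then \eqref{eq:lipschitz} makes $\Gamma_f$ a contraction of
the ball of radius $2R$ in $C([0,(24\mu R^2)^{-1}];\W)$. Solutions are unique
by \eqref{eq:lipschitz} and Gronwall's inequality. There is thus a maximal
solution on an interval $[0,T_{\max})$, and it is unbounded in $\W$ if
$T_{\max}<\infty$.

\begin{lemma}[Stability]\label{lem:stability}
Let $f\in\W$, $w\in C([0,T];\W)$ and $0<\delta<R$. Suppose that
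\[
 \sup_{[0,T]}\|w\|\le R-\delta,
 \qquad
 \eta:=\sup_{[0,T]}\|\Gamma_fw-w\|<\delta e^{-3R^2\mu T}.
\]
Then the solution $v$ of \eqref{eq:normalized} has $T_{\max}>T$, and
$\|v-w\|<\delta$ on $[0,T]$.
\end{lemma}

\begin{proof}
Initially, $\|v(0)-w(0)\|\le\eta<\delta$. Suppose that $\|v-w\|$ reaches
$\delta$ in $J=[0,T]\cap[0,T_{\max})$, and let $t_*$ be the first such time.
On $[0,t_*]$, both $v$ and $w$ have norm at most $R$. Writing
$v-w=(\Gamma_fv-\Gamma_fw)+(\Gamma_fw-w)$, we get from \eqref{eq:lipschitz}
\[
 \|v(t)-w(t)\|\le\eta+3R^2\mu\int_0^t\|v(s)-w(s)\|\,ds,\qquad t\le t_*.
\]
Gronwall's inequality gives $\delta\le\eta e^{3R^2\mu T}$, a contradiction.
So $\|v-w\|<\delta$ on $J$. In particular $v$ is bounded on $J$, which forces
$T_{\max}>T$.
\end{proof}

If $w$ solves the equation exactly, then $\eta=\|f-w(0)\|$. The lemma
therefore shows that the data with $T_{\max}>t$ form an open set on which
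$v(t)$ depends continuously on $f$. In particular, $\Aa_{\eps,z}(t)$ and
$\Aa^+_{\eps,z}(t)$ are measurable.

\subsection{A Gaussian Tail Bound}

\begin{lemma}[Sums of Gaussian Moduli]\label{lem:tail}
Let $a_n\ge0$ with $0<\sum_na_n<\infty$. For every $y>0$,
\[
 \limsup_{\eps\to0^+}\eps\log\Pp\Bigl(\sqrt\eps\sum_na_n|g_n|>y\Bigr)
 \le-\frac{y^2}{\sum_na_n^2}.
\]
\end{lemma}

\begin{proof}
For $\sigma>0$, the Cauchy--Schwarz inequality gives
\[
 \Bigl(\sum_na_n|g_n|\Bigr)^2\le Z\sum_na_n(a_n+\sigma),
 \qquad Z:=\sum_n\frac{a_n}{a_n+\sigma}|g_n|^2.
\]
The $|g_n|^2$ are independent exponential variables of mean one, so
$\Ee e^Z=\prod_n(1+a_n/\sigma)<\infty$. By Markov's inequality for $e^Z$, the
upper limit is at most $-y^2/\sum_na_n(a_n+\sigma)$. Let $\sigma\to0$.
\end{proof}

\section{LDP at the Critical Time Scale with a Small Logarithmic Prefactor}
\label{sec:P}

We first estimate the residual of the resonant flow for deterministic data.
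We then combine this estimate with the two lemmas of
Section~\ref{sec:setting}.

\subsection{The Resonant Flow and Its Residual}
For $f\in\W$, set $\phi_n=2\sum_m|f_m|^2-|f_n|^2$ and define
\begin{equation}\label{eq:resonant}
 w(t,x)=\sum_nw_n(t)e^{\iu\lambda_nx},
 \qquad w_n(t)=f_ne^{-\iu t\lambda_n^2+\iu\mu t\phi_n}.
\end{equation}
Then $w\in C(\R;\W)$ and $\|w(t)\|=\|f\|$ for all $t$.

\begin{proposition}[Residual Estimate]\label{prop:residual}
Let $\omega\in\mathrm{DC}(\gamma,\tau)$ and $0<\theta\le1$. If
$\sum_n\langle n\rangle^{2\tau\theta}|f_n|\le K$, then
\[
 \|(\Gamma_fw-w)(t)\|\le C\mu^\theta(1+\mu t),\qquad t\ge0,
\]
where $C$ depends only on $\gamma$ and $K$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Formula for the Residual.}
The $n$th coefficient of $|w|^2w$ is $\sum_{k-l+m=n}w_k\overline{w_l}w_m$.
The triples with $l\in\{k,m\}$ are $(l,l,n)$ and $(n,l,l)$, and these two
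families share only $(n,n,n)$. Together they contribute $\phi_nw_n$. By
\eqref{eq:resonant},
\[
 w_n(t)=e^{-\iu t\lambda_n^2}f_n
 +\iu\mu\int_0^te^{-\iu(t-s)\lambda_n^2}\phi_nw_n(s)\,ds,
\]
so these triples cancel in $\Gamma_fw-w$. What remains is
\begin{equation}\label{eq:residual}
 (\Gamma_fw-w)_n(t)=\iu\mu e^{-\iu t\lambda_n^2}
 \sum_{\substack{k-l+m=n\\ l\notin\{k,m\}}}f_k\overline{f_l}f_m\,I,
 \qquad I=\int_0^te^{-\iu s\Phi}\,ds,
\end{equation}
where, for each triple, $\Phi=\Sigma-\mu(\phi_k-\phi_l+\phi_m)$ and
\[
 \Sigma=\lambda_k^2-\lambda_l^2+\lambda_m^2-(\lambda_k-\lambda_l+\lambda_m)^2
 =2\lambda_{k-l}\lambda_{l-m}.
\]

\medskip\noindent\textbf{Step 2. The Scalar Integral.}
We have $|I|\le t$ and $|\Phi I|\le2$. Also $|\Sigma-\Phi|\le4K^2\mu$, because
$0\le\phi_n\le2K^2$ for every $n$. Hence
\[
 |\Sigma|\,|I|\le2+4K^2\mu t.
\]
Put $P=\langle k\rangle\langle l\rangle\langle m\rangle$. The vectors $k-l$
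and $l-m$ are nonzero and have $\ell^1$ norm at most $P$, so the Diophantine
condition gives $|\Sigma|\ge2\gamma^2P^{-2\tau}$. Using $|I|\le t$ once more,
we obtain, with $C_0=1+\gamma^{-2}(1+2K^2)$,
\[
 \mu|I|\le C_0(1+\mu t)\min\{1,\mu P^{2\tau}\}
 \le C_0(1+\mu t)\mu^\theta P^{2\tau\theta}.
\]
Insert this in \eqref{eq:residual} and sum over $n$. Since
$\sum_{k,l,m}P^{2\tau\theta}|f_kf_lf_m|\le K^3$, the claim holds with
$C=C_0K^3$.
\end{proof}

\subsection{Persistence of the Rate Function}
Since $\langle n\rangle\le\prod_r(1+|n_r|)$, the decay assumption
\eqref{eq:decay} implies
\begin{equation}\label{eq:moment}
 \sum_n\langle n\rangle^{2\tau\theta}|c(n)|<\infty
\end{equation}
whenever $2\tau\theta<\min_r\rho_r-1$. Theorem P is therefore a consequence of
the following statement.

\begin{theorem}[Persistence]\label{thm:P}
Let $\omega\in\mathrm{DC}(\gamma,\tau)$, and assume \eqref{eq:moment} for some
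$\theta\in(0,1]$. Let $z>0$, $0<b<\theta/(3z^2)$ and
$T_\eps=b\mu_\eps^{-1}|\log\mu_\eps|$. Then
\[
 \lim_{\eps\to0^+}\ \sup_{0\le t\le T_\eps}
 \Bigl|\eps\log\Pp\bigl(\Aa_{\eps,z}(t)\bigr)+\frac{z^2}{S}\Bigr|=0,
\]
and the same holds for $\Aa^+_{\eps,z}(t)$.
\end{theorem}

\begin{proof}
Let $f$ be given by \eqref{eq:data} and $w$ by \eqref{eq:resonant}. Fix
$\delta\in(0,z)$ so small that $R=z+3\delta$ satisfies $3R^2b<\theta$.

\medskip\noindent\textbf{Step 1. Comparison on a Good Event.}
Let
\[
 G=\Bigl\{\|f\|\le z+2\delta,\quad
 \sum_n\langle n\rangle^{2\tau\theta}|f_n|\le K\Bigr\}.
\]
Apply Lemma~\ref{lem:tail} with $a_n=|c(n)|$ and with
$a_n=\langle n\rangle^{2\tau\theta}|c(n)|$. For a large constant $K$,
independent of $\eps$, this gives
\begin{equation}\label{eq:bad}
 \limsup_{\eps\to0^+}\eps\log\Pp(G^c)\le-\frac{(z+2\delta)^2}{S}.
\end{equation}
On $G$ we have $\|w(t)\|\le R-\delta$, and Proposition~\ref{prop:residual}
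yields
\[
 e^{3R^2\mu T_\eps}\sup_{[0,T_\eps]}\|\Gamma_fw-w\|
 \le C\bigl(1+b|\log\mu|\bigr)\mu^{\theta-3R^2b}.
\]
The right side is deterministic and tends to zero. So for all small $\eps$,
Lemma~\ref{lem:stability} shows that, on $G$,
\begin{equation}\label{eq:comparison}
 T_{\max}>T_\eps
 \qquad\text{and}\qquad
 \|\sqrt\eps\,u(t)-w(t)\|<\delta\quad(0\le t\le T_\eps).
\end{equation}

\medskip\noindent\textbf{Step 2. The Law at One Point.}
Condition on all the moduli $|g_n|$. The arguments of the $g_n$ remain
independent and uniform, while the $\phi_n$ become constants. Hence $w(t,0)$
has the same law as $\sum_nf_n$, a centered complex Gaussian variable of
variance $\eps S$. In particular,
\[
 \Pp\bigl(|w(t,0)|>z+\delta\bigr)=e^{-(z+\delta)^2/(\eps S)}.
\]

\medskip\noindent\textbf{Step 3. Conclusion.}
For $0\le t\le T_\eps$, \eqref{eq:comparison} and $\|w(t)\|_\infty\le\|f\|$
imply
\[
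 G\cap\{|w(t,0)|>z+\delta\}\subseteq\Aa_{\eps,z}(t)
 \subseteq\Aa^+_{\eps,z}(t)\subseteq\{\|f\|>z-\delta\}\cup G^c.
\]
The probabilities of the two middle events thus lie between
\[
 p_-=e^{-(z+\delta)^2/(\eps S)}-\Pp(G^c)
 \qquad\text{and}\qquad
 p_+=\Pp(\|f\|>z-\delta)+\Pp(G^c),
\]
which do not depend on $t$. By \eqref{eq:bad} and Lemma~\ref{lem:tail},
\[
 \lim_{\eps\to0^+}\eps\log p_-=-\frac{(z+\delta)^2}{S},
 \qquad
 \limsup_{\eps\to0^+}\eps\log p_+\le-\frac{(z-\delta)^2}{S}.
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{remark}[Comparison of Parameter Ranges]\label{rem:P}
The hypotheses of \cite[Theorems~3.21 and~4.9]{XL26b} force
$\rho_r>4\tau+2$ and $\rho_r>\nu+2\tau$, respectively. In both cases we may
take $\theta=1$ and any $b<1/(3z^2)$. The interval $[0,T_\eps]$ eventually
contains any fixed multiple of the critical time, so both theorems follow.

The explicit range $b<\Lambda^{-1}$ of \cite[Remark~4.8]{XL26b} is also
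covered. In the notation used there,
$\Lambda=4\cdot3^p(R\sum_n\langle n\rangle^{-q})^2$, where
$R\langle n\rangle^{-q}\ge(1+z^2/S)^{1/2}|c(n)|$ for all $n$. Since
$\sum_n|c(n)|\ge\sqrt S$, it follows that $\Lambda>3z^2$.
\end{remark}

\section{Failure of the Gaussian Rate Function with a Large Logarithmic
Prefactor}\label{sec:N}

We first expand the breather in a geometric series and recall the
construction of small frequencies. We then truncate the series and ask the
finitely many Gaussian variables involved to lie in prescribed discs.

\subsection{The Akhmediev Breather and Small Frequencies}
The breather of \cite{AEK87}, normalized as in \cite{XL26b}, is the smooth
function
\[
 U(t,x)=e^{\iu t}\Bigl(1-\frac pD\Bigr),
 \qquad p=\cosh t+\iu\sinh t,\qquad D=\cosh t-\frac{\cos x}{\sqrt2}.
\]

\begin{lemma}[The Breather]\label{lem:breather}
The function $U$ solves $\iu\partial_tU+\partial_{xx}U+|U|^2U=0$, and
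$|U(0,0)|=1+\sqrt2$. With $q(t)=(\sqrt2\cosh t)^{-1}\le2^{-1/2}$,
\begin{equation}\label{eq:series}
 U(t,x)=-e^{\iu t}\Bigl(\iu\tanh t
 +(1+\iu\tanh t)\sum_{m\ge1}q(t)^m\cos^mx\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\cosh t$ and $V=1-p/D$. We have $p+\bar p=2a$ and
\[
 p_t=\iu\bar p,\qquad \iu D_t=p-a,\qquad D_{xx}=a-D,\qquad
 2D_x^2=4aD-2D^2-|p|^2.
\]
Consequently,
\begin{align*}
 \iu V_t&=\frac{\bar p}{D}+\frac{p(p-a)}{D^2},\\
 V_{xx}&=\frac pD-\frac{3ap}{D^2}+\frac{p|p|^2}{D^3},\\
 (|V|^2-1)V&=-\frac{2a}{D}+\frac{p(\bar p+2a)}{D^2}-\frac{p|p|^2}{D^3}.
\end{align*}
The three lines add up to zero, which is the equation for $U=e^{\iu t}V$.
Formula \eqref{eq:series} follows from $p/D=(1+\iu\tanh t)/(1-q(t)\cos x)$.
It gives $|U(0,0)|=\sum_{m\ge1}2^{-m/2}=1+\sqrt2$.
\end{proof}

From now on, constants implied by $\lesssim$ do not depend on $j$. The next
lemma is Dirichlet's pigeonhole argument, in the form used in
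\cite[Lemma~6.1]{XL26b}.

\begin{lemma}[Small Frequencies]\label{lem:dirichlet}
There is a sequence $N_j\in\Z^\nu$ such that
\begin{equation}\label{eq:small}
 0<\mu_j:=\lambda_{N_j}^2\longrightarrow0,
 \qquad \langle N_j\rangle\lesssim\mu_j^{-1/(2(\nu-1))}.
\end{equation}
\end{lemma}

\begin{proof}
The $(j+1)^\nu$ distinct numbers $\lambda_n$, $n\in\{0,\dots,j\}^\nu$, lie in
an interval of length $j|\omega|_1$. Two of them are therefore at distance at
most $|\omega|_1j^{1-\nu}$. The difference $N_j$ of their indices satisfies
$0<|\lambda_{N_j}|\le|\omega|_1j^{1-\nu}$ and
$\langle N_j\rangle\le(\nu+1)j$, which gives \eqref{eq:small}.
\end{proof}

\subsection{Breakdown of the Rate Function}

\begin{theorem}[Breakdown]\label{thm:N}
Let $c(n)=\prod_r(1+|n_r|)^{-\rho_r}$ with all $\rho_r>1$, and suppose that
\begin{equation}\label{eq:range}
 \frac{|\rho|_1}{2(\nu-1)}<B<\frac1{150(\alpha-1)}.
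\end{equation}
For any sequence satisfying \eqref{eq:small}, put
$\eps_j=\mu_j^{1/(\alpha-1)}$ and $t_j=B\mu_j^{-1}|\log\mu_j|$. Then, for
every $0<z<1+\sqrt2$,
\[
 \liminf_{j\to\infty}\eps_j\log\Pp\bigl(\Aa_{\eps_j,z}(t_j)\bigr)\ge-1.
\]
\end{theorem}

\begin{proof}
Take $j$ so large that $\mu_j<1$, and drop the index from $N_j$, $\mu_j$ and
$\eps_j$. Put $L=\mu t_j$, so that $e^{-L}=\mu^B$.

\medskip\noindent\textbf{Step 1. The Reference Solution.}
Let $w(t,x)=U(\mu t-L,\lambda_Nx)$. Since $\|\cos(\lambda_N\,\cdot)\|=1$, the
series \eqref{eq:series} for $w$ converges in $\W$, uniformly in $t$. Hence
$w\in C(\R;\W)$ and
\[
 \|w(t)\|\le1+\sqrt2\,(1+\sqrt2)<\tfrac92,\qquad |w(t_j,0)|=1+\sqrt2.
\]
As $\lambda_N^2=\mu$, the function $w$ is a smooth, spatially periodic
solution of the equation in \eqref{eq:normalized}. Taking Fourier coefficients
shows that $w=\Gamma_{w(0)}w$.

\medskip\noindent\textbf{Step 2. Truncation.}
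Let $h$ be obtained from $w(0)$ by deleting the terms with $m>75$ in
\eqref{eq:series}. Its coefficients vanish outside $F=\{mN:|m|\le75\}$, a set
of $151$ points. From $q(-L)\le\sqrt2\mu^B$ we get
\begin{equation}\label{eq:truncation}
 \|w(0)-h\|\lesssim\mu^{76B},
 \qquad \|h-\iu e^{-\iu L}\tanh L\|\lesssim\mu^B.
\end{equation}
Put $y_n=h_n/c(n)$. Since $c(0)=1$, the second estimate gives $|y_0|\to1$.
For $n\in F\setminus\{0\}$, we combine it with
$c(n)\ge\langle n\rangle^{-|\rho|_1}$, \eqref{eq:small} and \eqref{eq:range}
to get
\[
 |y_n|\lesssim\mu^B\langle N\rangle^{|\rho|_1}
 \lesssim\mu^{B-|\rho|_1/(2(\nu-1))}\longrightarrow0.
\]

\medskip\noindent\textbf{Step 3. An Event of Cost One.}
Consider
\[
 E=\bigl\{|g_n-\eps^{-1/2}y_n|\le1\text{ for all }n\in F\bigr\}
 \cap\Bigl\{\sum_{n\notin F}c(n)|g_n|\le2\|c\|_{\ell^1}\Bigr\}.
\]
The unit disc about $\zeta\in\C$ has area $\pi$, and the density of $g_n$ on it
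is at least $\pi^{-1}e^{-(|\zeta|+1)^2}$. The second event in the definition
of $E$ has probability at least $1/2$, by Markov's inequality and
$\Ee|g_n|\le1$. Independence and Step~2 give
\begin{equation}\label{eq:cost}
 \eps\log\Pp(E)\ge-\eps\log2-\sum_{n\in F}\bigl(|y_n|+\sqrt\eps\bigr)^2
 \longrightarrow-1.
\end{equation}

\medskip\noindent\textbf{Step 4. Focusing.}
On $E$, the data \eqref{eq:data} satisfy
$\|f-h\|\le3\sqrt\eps\,\|c\|_{\ell^1}$. By \eqref{eq:truncation} and
\eqref{eq:range},
\[
 e^{75\mu t_j}\|f-w(0)\|\lesssim\mu^{1/(2(\alpha-1))-75B}+\mu^B
 \longrightarrow0.
\]
So for large $j$, Lemma~\ref{lem:stability} applies on $E$ with $T=t_j$, $R=5$
and $\delta=\min\{\frac12,1+\sqrt2-z\}$. It gives $T_{\max}>t_j$ and
\[
 \sqrt\eps\,|u(t_j,0)|>1+\sqrt2-\delta\ge z.
\]
Thus $E\subseteq\Aa_{\eps,z}(t_j)$, and \eqref{eq:cost} completes the proof.
\end{proof}

\begin{corollary}[Failure on Logarithmic and Polynomial Time Scales]
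\label{cor:N}
In Theorem~\ref{thm:N}, assume that all $\rho_r\ge\nu+\frac12$. Then
$-1>-4/S$. Moreover,
\[
 \limsup_{\eps\to0^+}\ \sup_{0\le t\le T_\eps}
 \eps\log\Pp\bigl(\Aa_{\eps,2}(t)\bigr)\ge-1
\]
for $T_\eps=B\mu_\eps^{-1}|\log\mu_\eps|$, and also for
$T_\eps=T\mu_\eps^{-\vartheta}$ with any fixed $T>0$ and $\vartheta>1$.
\end{corollary}

\begin{proof}
Comparison with an integral gives
\[
 S\le\prod_{r=1}^\nu\Bigl(1+\frac2{2\rho_r-1}\Bigr)
 \le\Bigl(1+\frac1\nu\Bigr)^\nu<4.
\]
For either choice of $T_\eps$, we have $t_j\le T_{\eps_j}$ for large $j$. Now
apply Theorem~\ref{thm:N} with $z=2$.
\end{proof}

The interval \eqref{eq:range} is nonempty when
$1<\alpha<1+(\nu-1)/(75|\rho|_1)$. Together with Lemma~\ref{lem:dirichlet},
this proves Theorem N.

\begin{remark}[Comparison of Parameter Ranges]\label{rem:N}
In \cite[Theorem~6.2 and Corollary~6.4]{XL26b}, the vector $\omega$ is
Diophantine, the exponents satisfy $\rho_r>\nu+2\tau+1$, and \eqref{eq:range}
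is assumed with $300$ in place of $150$. These are special cases of the
results above. The Pell example of \cite[Theorem~5.9]{XL26b} is the case
$\omega=(1,\sqrt2)$, $\rho=(12,12)$, $B=15$. Finally, the breakdown prefactor
always exceeds the persistence prefactor: at $z=2$, our ranges give
$b<\frac1{12}<\frac12<B$.
\end{remark}

\end{document}
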